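\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}

\newcommand{\mpda}{\textsf{MPDA}}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\WR}{\mathsf{WR}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\push}[1]{{\downarrow}#1}
\newcommand{\pop}[1]{{\uparrow}#1}
\newcommand{\step}[1]{\xRightarrow{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}
\title{A Short Proof for Hole Bounded Reachability in Multipushdown Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Hole Bounded Reachability}
\institute{}
\maketitle

\begin{abstract}
Pushdown automata with several stacks model concurrent recursive programs, and
their reachability problem is undecidable. Akshay, Gastin, Krishna and
Roychowdhury showed that it becomes decidable for runs with at most $K$ open
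holes, and gave a fix-point algorithm for this case. We prove their theorem,
with its time bounds, from two elementary lemmas. The words that a hole can push
between two given states form a regular language, and a pop takes a quotient of
this language. One identity for these quotients shows that the algorithm is
exact. The proof needs neither tree-width nor a precomputation of holes, and
reading it backwards produces a witness run.
\end{abstract}

\section{Introduction}
Two stacks are enough to simulate a Turing machine, so multi-stack pushdown
automata (\mpda{}) are usually analyzed on a restricted set of runs. Bounds on
contexts~\cite{QR05} and on scope~\cite{LN11} are well-known restrictions.
Akshay, Gastin, Krishna and Roychowdhury~\cite{AGKR20} proposed to bound
\emph{holes}. Erase the well-nested factors of a run; a hole is then a maximal
sequence of pushes on one stack, and it stays open until all of these pushes have
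been popped. A run is $K$-hole bounded if it never has more than $K$ open holes.

The main theorem of~\cite{AGKR20}, Theorem~1 there, says that a search through
bounded lists of states decides whether an \mpda{} has a $K$-hole bounded
accepting run. For $N$ states, $n$ stacks and transition set $\Delta$, the stated
time bound is $\mathcal O(n^{K+1}N^{2K+3}+N^5+N^3|\Delta|)$. That paper first
proves decidability by bounding tree-width with a coloring game and appealing to
general results on tree automata. It then justifies the search by a description
of its steps, without stating an invariant, and recovers runs by a separate
backtracking procedure.

We give a direct proof. The lists and the two ways of extending them are those
of~\cite{AGKR20}. What we add is an exact meaning for a list, as a product of
regular languages, which reduces correctness to the inspection of one move.

\smallskip
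\noindent{\bf Highlights of the proof}.

\noindent$\bullet$ A $K$-hole bounded accepting run exists exactly when the
automaton can accept while keeping its stack contents in at most $K$
\emph{blocks} (Lemma~\ref{lem:blocks}). Blocks, unlike holes, are subject to no
maximality condition. This explains why the search never has to check one.

\noindent$\bullet$ The successors of a list describe exactly the successors of
the configurations that it describes (Lemma~\ref{lem:post}). This is an equality,
so one induction gives both soundness and completeness
(Theorem~\ref{thm:main}).

\noindent$\bullet$ The table of hole segments precomputed in~\cite{AGKR20} only
removes lists that describe nothing. It may help in practice, but correctness and
the time bounds hold without it.

\smallskip
\noindent{\bf Related Work}.
The ingredients are classical. Regularity of reachable stack contents goes back
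to B\"uchi~\cite{B64}. Automata for these contents are built by saturation
in~\cite{BEM97,FWW97}, and the one we use, on the control states with well-nested
sequences skipped, is essentially that of Finkel, Willems and
Wolper~\cite{FWW97}. Removing a letter from a regular language is Brzozowski's
derivative~\cite{Brz64}. Qadeer and Rehof~\cite{QR05} represent the
configurations of a context bounded \mpda{} by products of regular languages, one
for each stack; we take one for each block. For bounded scope, La Torre and
Parlato~\cite{LP12} give a fix-point algorithm over sequences of pairs of states,
and Shetty, Krishna and Zetzsche~\cite{SKZ21} treat more general storage.
Tree-width gives a uniform route to decidability~\cite{MP11}, which Aiswarya et
al.~\cite{ABSSZ25} have recently connected with multiple context-free grammars.
To apply either result to holes, one needs a width bound in addition to the
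general theorem. We know of no proof specific to holes besides~\cite{AGKR20}.

\section{Hole Bounded Underapproximations in \mpda{}}\label{sec:holes}
An \mpda{} $M$ has a set $\mathcal S$ of $N$ states, an initial state $s_0$, a
set $\mathcal S_f$ of final states, $n\ge1$ stacks and a finite nonempty set
$\Delta$ of transitions. Input letters do not affect reachability and are
omitted. We tag each stack symbol with its stack, so that the stack alphabets
$\Gamma_1,\dots,\Gamma_n$ are disjoint. A transition is a triple $(s,\op,s')$,
where $\op$ is $\nop$, a push $\push\alpha$ or a pop $\pop\alpha$. An
\emph{accepting run} leads from $s_0$ with empty stacks to a final state with
empty stacks. A pop is \emph{matched} with the push whose symbol it removes, and
between the two the push is \emph{pending}.

The \emph{well-nested} sequences are the sequences of consecutive transitions
whose operations are generated by
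\[
  ws::=\varepsilon\mid\nop\mid ws\;ws\mid\push\alpha\;ws\;\pop\alpha ,
\]
where $\alpha$ may belong to any stack. By induction, such a sequence can be
executed from any stack contents and restores them, its pushes and pops are
matched inside it, and the factor from any of its pushes to the matching pop is
well-nested.

Call an occurrence of a transition in an accepting run $\sigma$ \emph{exposed} if
it lies in no well-nested factor of $\sigma$. An exposed transition is a push or
a pop, and its match is exposed too. Displaying the exposed transitions, write
\begin{equation}\label{eq:fact}
  \sigma=w_0\,e_1w_1\cdots e_mw_m .
\end{equation}
Each $w_j$ is well-nested. Otherwise, let $t$ be the transition that follows the
longest well-nested prefix $v$ of $w_j$. It lies in a well-nested factor, and
this factor is inside $w_j$ because it contains nothing exposed. If $t$ is a
$\nop$ or a push, we can extend $v$ by $t$ or up to the match of $t$,
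respectively. If $t$ is a pop, its push lies in $v$ but is not matched in $v$.
Both cases are impossible.

\begin{definition}[Holes~\cite{AGKR20}]\label{def:hole}
A \emph{hole} of stack $i$ is a maximal factor $e_jw_j\cdots e_kw_k$
of~\eqref{eq:fact} in which $e_j,\dots,e_k$ are pushes on stack $i$. It is
\emph{open} at a point of $\sigma$ if one of $e_j,\dots,e_k$ is pending there.
The run is \emph{$K$-hole bounded} if at most $K$ holes are open at each point.
\end{definition}

The word ``exposed'' spells out a convention of~\cite{AGKR20}: pushes inside a
well-nested factor do not form holes, so that well-nested runs are $0$-hole
bounded. The \emph{$K$-hole bounded reachability problem} asks whether $M$ has a
$K$-hole bounded accepting run.

The tree-width bound in~\cite[Proposition~1]{AGKR20} is $2K+3$. We do not use it,
but Appendix~\ref{app:tw} gives a short proof of a slightly better one.

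\begin{proposition}\label{prop:tw}
The graph on the positions of a $K$-hole bounded accepting run, with successor
edges and matching edges, has tree-width at most $2K+2$.
\end{proposition}

\subsection{From holes to blocks}
Let $\WR$ be the set of pairs of states $(p,q)$ such that a well-nested sequence
leads from $p$ to $q$, and let $I=\{s\mid(s_0,s)\in\WR\}$. A \emph{step} is a
push or a pop followed by a well-nested sequence. We write $p\step{\op}q$ if a
step whose first operation is $\op$ leads from $p$ to $q$. For a stack $i$ and
states $p,q$, put
\[
  L(i,p,q)=\{\alpha_1\cdots\alpha_\ell\in\Gamma_i^+\mid
     p\step{\push{\alpha_1}}\cdots\step{\push{\alpha_\ell}}q\}.
\]

Fix $K$. A \emph{block} of stack $i$ is a word in $\Gamma_i^+$. A \emph{block
configuration} $[u_1,\dots,u_k;s]$ consists of $k\le K$ blocks and a state, and
is written $[s]$ when $k=0$. It stands for the configuration of $M$ with state
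$s$ in which each stack holds the concatenation of its blocks, with the top on
the right. There are two kinds of moves.
\begin{enumerate}
\item {\bf Hole}. $[u_1,\dots,u_k;s]\to[u_1,\dots,u_k,u;s']$, if $k<K$ and
  $u\in L(i,s,s')$ for some $i$.
\item {\bf Pop}. $[\dots,u\alpha,\dots;s]\to[\dots,u,\dots;s']$, if $u\alpha$ is
  the last block of its stack and $s\step{\pop\alpha}s'$. When $u$ is empty, it
  is deleted.
\end{enumerate}

\begin{lemma}\label{lem:blocks}
$M$ has a $K$-hole bounded accepting run iff these moves lead from some $[s]$
with $s\in I$ to some $[f]$ with $f\in\mathcal S_f$.
\end{lemma}

\begin{proof}
Given such a run, cut~\eqref{eq:fact} into pieces: $w_0$, the holes, and the
factors $e_jw_j$ in which $e_j$ is a pop. At the end of a piece, the stacks hold
just the symbols of the pending exposed pushes. Grouping these by hole gives one
block for each open hole, hence at most $K$ blocks. The piece $w_0$ ends in some
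$[s]$ with $s\in I$, each hole acts as a hole move, each remaining piece acts as
a pop move, and the run ends in some $[f]$ with $f\in\mathcal S_f$.

Conversely, expand the given moves into their steps, and put a well-nested
sequence from $s_0$ to $s$ in front. The result is an accepting run, in which
only the first transition of a step can be exposed. Two exposed pushes made by
the same hole move therefore lie in the same hole: every exposed transition
between them begins a step of that move, and so is a push on the same stack.

Now fix a point of the run at which some hole is open. Let $c$ be the block
configuration reached by the move that contains the last transition before this
point. In each open hole, choose a pending exposed push. Its match is exposed, so
it begins a later pop move, and the pushed symbol is still in $c$. The chosen
pushes come from different hole moves, so their symbols lie in different blocks
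of $c$. Hence at most $K$ holes are open.
\qed\end{proof}

\section{The Fix-point Algorithm and its Correctness}\label{sec:algo}
We now replace each block by the name of a language that contains it. A
\emph{list} $\mu=[h_1,\dots,h_k;s]$ consists of a state and $k\le K$ triples
$(i,p,q)$, where $i$ is a stack and $p,q$ are states. It denotes the set of block
configurations
\[
  \sem\mu=\{[u_1,\dots,u_k;s]\mid u_j\in L(h_j)\text{ for all }j\}.
\]
We call $\mu$ \emph{void} if $\sem\mu=\emptyset$. The moves on lists are as
follows.
\begin{enumerate}
\item {\bf Hole}. $[h_1,\dots,h_k;s]\to[h_1,\dots,h_k,(i,s,s');s']$, if $k<K$,
  for any $i$ and $s'$.
\item {\bf Pop}. $[\dots,(i,p,q),\dots;s]\to[\dots,(i,p,r),\dots;s']$, if
  $(i,p,q)$ is the last triple of stack $i$, and $r\step{\push\alpha}q$ and
  $s\step{\pop\alpha}s'$ for some $\alpha\in\Gamma_i$. When $r=p$, there is also
  a move that deletes the triple and goes to $s'$.
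\end{enumerate}

For example, let $M$ be a path through states $0,\dots,6$ with operations
$\push a\,\push b\,\push c\,\pop b\,\pop a\,\pop c$, where $a,b\in\Gamma_1$ and
$c\in\Gamma_2$. Two hole moves lead to the list $[(1,0,2),(2,2,3);3]$, which
denotes $\{[ab,c;3]\}$. The pop of $b$ undoes the step $1\step{\push b}2$ and
leads to $[(1,0,1),(2,2,3);4]$, which denotes $\{[a,c;4]\}$. The last two pops
delete the two triples.

For a set $C$ of block configurations, let $\post(C)$ be the set of those
reachable from $C$ in one move.

\begin{lemma}\label{lem:post}
For every list $\mu$, we have $\post(\sem\mu)=\bigcup_{\mu\to\mu'}\sem{\mu'}$.
\end{lemma}

\begin{proof}
Let $\mu=[h_1,\dots,h_k;s]$. On both sides, hole moves require $k<K$, append an
arbitrary word of some $L(i,s,s')$ to an arbitrary member of $\sem\mu$, and
change the state to $s'$.

Consider the pop moves that use a step $s\step{\pop\alpha}s'$ with
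$\alpha\in\Gamma_i$. If $\mu$ has no triple of stack $i$, there are none on
either side. Otherwise, let $(i,p,q)$ be the last such triple. In the members of
$\sem\mu$, the last block of stack $i$ occupies its place. This block ranges over
$L(i,p,q)$ independently of the other blocks, which the move leaves unchanged.
Splitting off the last step of a path gives
\begin{equation}\label{eq:quot}
  \{u\mid u\alpha\in L(i,p,q)\}
  =\bigcup_{r\,:\;r\step{\push\alpha}q}
     \bigl(L(i,p,r)\cup\{\varepsilon\mid r=p\}\bigr).
\end{equation}
The left side is what the pop can leave of the block. On the right side,
$L(i,p,r)$ is the list move that shrinks the triple, and $\varepsilon$ is the one
that deletes it.
\qed\end{proof}

\begin{algorithm}[t]
\KwIn{an \mpda{} $M$ and a bound $K$}
compute $\WR$, the set $I$ and the step relations\;
$R:=\{[s]\mid s\in I\}$\;
close $R$ under the moves on lists, by breadth first search\;
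\lIf{$[f]\in R$ for some $f\in\mathcal S_f$}{\Return False}
\Return True\;
\caption{Emptiness for $K$-hole bounded runs}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every \mpda{} $M$ and every $K\in\mathbb N$, Algorithm~\ref{alg:main} halts,
and it returns False exactly when $M$ has a $K$-hole bounded accepting run. This
remains true if any set of void lists is excluded from the search.
\end{theorem}

\begin{proof}
There are finitely many lists, so the search halts. By Lemma~\ref{lem:post} and
induction on $\ell$, the lists reachable in $\ell$ moves from
$\{[s]\mid s\in I\}$ together denote exactly the block configurations reachable
in $\ell$ moves from this set. Void lists contribute nothing to the union in
Lemma~\ref{lem:post}, so excluding some of them does not affect the induction.
The block configuration $[f]$ belongs to $\sem\mu$ iff $\mu=[f]$.
Lemma~\ref{lem:blocks} completes the proof.
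\qed\end{proof}

\noindent{\bf Complexity of the search}.
We regard $K$ as a constant; the hidden factors are polynomial in $K$. By the
grammar of well-nested sequences, $\WR$ is the least reflexive and transitive
relation that contains the $\nop$ transitions, and contains $(s,t)$ whenever
$(p,q)\in\WR$ and $(s,\push\alpha,p),(q,\pop\alpha,t)\in\Delta$. The usual
worklist computation handles each pair $(p,q)$ once. It tries every state for
transitivity, and every state $s$ with every pop leaving $q$ for the last rule.
This takes time $\mathcal O(N^3+N^2|\Delta|)$, which also covers the step
relations. For $K=0$ nothing more is needed.

For $K\ge1$, call $(i,s)$ \emph{active} if a push or a pop of stack $i$ leaves
$s$. There are at most $d=\min(nN,|\Delta|)$ active pairs. For each active
$(i,s)$ and each $q$, tabulate the pairs $(r,s')$ that a pop move allows. Running
through all pop transitions and all $q,r,s'$ does this in time
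$\mathcal O(N^3|\Delta|)$. A triple $(i,p,q)$ with $(i,p)$ inactive has an empty
language, so we never create it. This leaves at most $dN$ triples and
$\mathcal O((dN)^K)$ sequences of triples. Given the sequence, a move is
determined by its kind, an active pair $(i,s)$ and at most two more states. With
visited lists marked in an array, the total time is
\[
  \mathcal O\bigl((dN)^K\cdot dN^2+N^3|\Delta|\bigr).
\]
The inequalities $d\le nN$ and $d\le|\Delta|$ give both time bounds
of~\cite{AGKR20}, the first without its term $N^5$.

\begin{corollary}
$K$-hole bounded reachability can be decided in time
$\mathcal O(n^{K+1}N^{2K+3}+N^3|\Delta|)$, and also in time
$\mathcal O(|M|^{2K+3})$, where $|M|=N+|\Delta|$.
\end{corollary}

\noindent{\bf The original algorithm}.
Algorithm~1 of~\cite{AGKR20} makes the same moves on lists. Its set $AHS_i$
consists of our push steps on stack $i$, and it admits only triples from the
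closure $HS_i$ of these steps. A triple outside $HS_i$ has an empty language, so
Theorem~\ref{thm:main} proves that algorithm correct as well. The count above
applies to it with $d=nN$, and the closures cost another $\mathcal O(nN^3)$.

Two details of its pseudocode must be read as the accompanying text intends. The
closure must be reflexive, because a hole is closed through a triple $(i,p,p)$.
Also, the search must start from all of $I$, as in~\cite[Section~4]{AGKR20}. From
$[s_0]$ alone it would miss the run of the example above if a $\nop$ were put in
front of it.

\section{Recovering a Witness}
Suppose that the search has found $\mu_0\to\dots\to\mu_\ell$ with $\mu_0=[s]$,
$s\in I$, and $\mu_\ell=[f]$. Walk back from $\mu_\ell$, keeping for each triple
$(i,p,q)$ of the current list a nonempty path of push steps from $p$ to $q$.

\noindent$\bullet$ To undo a pop move, append its step $r\step{\push\alpha}q$ to
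the path kept for $(i,p,r)$. If the move deleted the triple, start a new path
with this step.

\noindent$\bullet$ To undo a hole move, remove the path kept for the last triple
and assign it to this move.

The labels of the paths kept at $\mu_j$ form a block configuration
$c_j\in\sem{\mu_j}$, and $c_0\to\dots\to c_\ell$ by construction. The proof of
Lemma~\ref{lem:blocks} expands these moves into a $K$-hole bounded accepting run.
Its well-nested parts are obtained by recording, for each pair in $\WR$, the rule
application that first produced it.

\section{Future Work}
We have treated untimed \mpda{} only. The timed algorithm of~\cite{AGKR20} also
stores clock values and elapsed times in its lists. It would be useful to derive
that algorithm from a version of~\eqref{eq:quot} in which each letter carries the
duration of its step.

\appendix
\section{Details for Section~\ref{sec:holes}}\label{app:tw}
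We prove Proposition~\ref{prop:tw}, using the standard passage from a vertex
order to a path decomposition~\cite{Kin92} and the fact that outerplanar graphs
have tree-width at most~$2$ (see~\cite{Bod98}).

\begin{proof}
First consider the graph on $e_1,\dots,e_m$ with the edges $e_je_{j+1}$ and the
matching edges. Number its matched pairs in the order of their pops, and let
$P_j$ be the union of the first $j$ pairs. For $j\ge1$, the vertices outside
$P_j$ are those after the $j$th pop and the pushes pending just after that pop.
The pending exposed pushes of a hole are an initial segment of its exposed
pushes. So the complement of $P_j$ consists of a suffix and at most $K$ intervals
of $e_1\cdots e_m$. No matching edge leaves $P_j$, and hence at most $2K+1$
vertices of $P_j$ have a neighbor outside it.

Let the $j$th bag contain the $j$th pair and those vertices of $P_{j-1}$ that
have a neighbor outside $P_{j-1}$. Every vertex lies in consecutive bags, and
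every edge lies in the bag of the later of the pairs that it meets. This is a
path decomposition with bags of size at most $2K+3$.

Each $w_j$, together with whichever of $e_j,e_{j+1}$ exist and the edge between
them, forms an outerplanar graph, since its matching edges do not cross. Take a
decomposition of this graph of width at most $2$. Both it and the path
decomposition have a bag containing their shared vertices, and we join these two
bags. Doing so for every $j$ gives a tree decomposition of the run of width at
most $2K+2$. If $m=0$, the run itself is outerplanar.
\qed\end{proof}
\end{document}
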